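\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\gH}{\mathsf H}
\newcommand{\gS}{\mathsf S}
\newcommand{\CZ}{\mathsf{CZ}}
\newcommand{\CCZ}{\mathsf{CCZ}}
\newcommand{\CNOT}{\mathsf{CNOT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Universality of constant-depth logical gates\\ on topological codes}
\author{Claude}
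\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that there are topological codes of growing distance on which a fixed number of geometrically local constant-depth circuits form a universal set of logical gates. For qubit stabilizer codes we determine when this can happen: it is possible in four dimensions and impossible in three, however many logical qubits are encoded. This settles the case left open by the non-universality theorem of Bravyi and K\"onig, which assumes a bounded number of logical qubits. The three-dimensional obstruction is specific to Pauli stabilizers. We construct three-dimensional commuting projector codes, with distance proportional to their linear size, whose constant-depth gates are universal.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Overview}

A quantum code is a subspace of the Hilbert space of many qubits which stores $k$ logical qubits in a form insensitive to local noise. Following \cite{BK}, we call a family of codes \emph{topological} if the qubits are placed in $\ZZ^D$ with bounded density, the subspace is cut out by commuting constraints of bounded range, and the code distance $d$ tends to infinity. If the constraints are Pauli operators, one speaks of a topological stabilizer code.

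The natural operations on such a code are constant-depth circuits of short-range gates which preserve the code space. They turn local errors into local errors. One would like them to be \emph{universal}, that is, to generate a dense subgroup of $PU(2^k)$.

The familiar examples fall short of this. The folded surface code has a Hadamard gate but no non-Clifford gate. Three copies of the three-dimensional surface code have the non-Clifford gate $\CCZ$ but no Hadamard gate. Bravyi and K\"onig \cite{BK} proved that every constant-depth gate of a $D$-dimensional topological stabilizer code lies in the $D$th level of the Clifford hierarchy. For $D=2$ this level is a finite group, so universality is impossible.

For $D\ge3$ the $D$th level is not a group, and it contains universal sets. Bravyi and K\"onig excluded universality in this case only when $k$ is independent of the size of the system \cite[Corollary 1]{BK}. That assumption fails for many codes of interest, such as Haah's cubic code \cite{Haah}. Less is known when the constraints are not Pauli operators. Ehara and Haruna \cite{EH} recently listed as open the basic question: is there any family of codes of growing distance whose locality-preserving gates are universal?

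\subsection{Main Results and Outline}

We answer this question affirmatively with all checks and gates local in Euclidean space, and we find the smallest dimension in which stabilizer codes suffice.

Our first result (Theorem \ref{thm:4D}) is a family of CSS codes in $\ZZ^4$ on which thirteen constant-depth local circuits are universal. The codes have linear size $O(L)$, distance at least $L$, and $\Theta(L)$ logical qubits. Their extent in the fourth direction is only $\log_2L$. No measurements, logical ancillas or long-range permutations are used.

Our second result (Theorem \ref{thm:nogo}) is that the fourth direction cannot be removed. For every stabilizer code in $\ZZ^3$ of bounded density, bounded range and sufficiently large distance, the locality-preserving gates are not universal. We assume nothing about $k$, and we do not assume translation invariance.

Our third result (Theorem \ref{thm:3D}) is that three dimensions do suffice for commuting projector codes, again with $k$ and $d$ of order at least $L$. We also show that a universal topological stabilizer code in $\ZZ^D$ must have $k=\Omega(d^{1/D})$ (Proposition \ref{prop:k}).

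In both constructions an elementary gate on prescribed logical qubits is a product of $O(L)$ generators, so we claim no speed-up over code deformation. We do not decide the case of commuting projector codes in two dimensions.

The constructions and the obstruction reflect the same scaling. A three-dimensional surface code can be deformed into a two-dimensional one through foams of increasing mesh. A foam of mesh $s$ has density about $1/s$, and a local gate changes the mesh by a bounded amount. Keeping all these foams at once therefore costs a density $\sum_s1/s$, which diverges logarithmically. A thin fourth direction absorbs the divergence. The proof of Theorem \ref{thm:nogo} shows that no three-dimensional stabilizer code can avoid it.

The paper is organized as follows. Section \ref{sec:codes} fixes the terminology and gives a criterion for universality. Sections \ref{sec:4D} and \ref{sec:3D} contain the two constructions. In Section \ref{sec:localized} we study the logical operators supported in a region and prove the bound on $k$. Section \ref{sec:nogo} proves the obstruction in three dimensions. It relies on an estimate for classical codes in the plane, which is proved in Appendix \ref{app:planar}.

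\subsection{Related work}

Transversal gates are never universal \cite{EK}. Restrictions on locality-preserving gates were obtained in \cite{BK,PY,Bev,JKY,Web,EH}. Zhu, Lavasani and Barkeshli \cite{ZLB} obtain universality on Fibonacci codes by supplementing constant-depth circuits with long-range permutations. Individual codes with universal depth-one gates were found in \cite{Dua}.

The closest work is that of Qian et al.\ \cite{Qian}. They construct concatenated codes of growing distance with universal gates of bounded error spread, without geometric locality. They store every stage of a code conversion in a separate block, and we use the same device. They also bound $k$ from below by producing an invariant operator algebra, as we do. For codes with local checks and possibly non-local gates their bound is $k=\Omega(\log d)$.

We use several known gates: the Clifford gates of the folded surface code \cite{KYP,Mou}, $\CNOT$ gates induced by chain maps \cite{HJY,LPX}, and the $\CCZ$ gate of three-dimensional surface codes \cite{KYP,VB} in its cup product form \cite{CT}. The blocks of Section \ref{sec:3D} are a unitary version of the protocols which slide surface codes across each other through a non-Abelian phase \cite{Brown,Dav,Saj,Man}. We prove the versions that we need.

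\section{Codes and local gates}\label{sec:codes}

In this section we set up notation, reduce universality to a short list of gates, and recall the surface code.

\subsection{Definitions}

Distances in $\ZZ^D$ and $\RR^D$ are measured in the maximum norm. We write $A^r$ for the set of sites at distance at most $r$ from $A$. A \emph{layout} assigns a site of $\ZZ^D$ to each of finitely many qubits. Its \emph{multiplicity} is the largest number of qubits at one site.

\begin{definition}
A code is an isometry $E$ from $(\CC^2)^{\otimes k}$, $k\ge1$, to the Hilbert space of the qubits. Its distance is the largest $d$ such that $E^*OE$ is a scalar for every operator $O$ acting on fewer than $d$ qubits. It is a commuting projector code (resp.\ a stabilizer code) of range $r$ if its image is the joint $+1$ eigenspace of commuting projectors (resp.\ Pauli operators), each supported in a set of diameter at most $r$.
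\end{definition}

\begin{definition}
A gate of a code is a unitary $U$ which preserves the image of $E$. Its logical action is $\bar U=E^*UE$. It has spread at most $r$ if $UOU^*$ is supported in $A^r$ whenever $O$ is supported in $A$. A set of gates is universal if the logical actions generate a dense subgroup of $PU(2^k)$.
\end{definition}

Our codes depend on a parameter $L$, and ``bounded'' means bounded independently of $L$. A \emph{local circuit} has bounded depth and consists of gates of bounded diameter, so it has bounded spread. A product of commuting gates of bounded size and diameter is a local circuit if each qubit occurs in boundedly many of them. The distance of a tensor product of codes is the least distance of a factor.

\begin{remark}
Bounded multiplicity can be reduced to one qubit per site by dilating the lattice and filling the empty sites with qubits fixed to $|0\rangle$. A local circuit then becomes a nearest-neighbor circuit of bounded depth. To see this, divide its gates into boundedly many well-separated groups and route with swaps.
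\end{remark}

\subsection{A criterion for universality}

We denote the Hadamard and phase gates by $\gH$ and $\gS=\mathrm{diag}(1,i)$.

\begin{prop}\label{prop:criterion}
Consider a tensor product of $n\ge3$ codes, called blocks, each with three logical qubits. Suppose that local circuits implement the following logical gates:
\begin{enumerate}[i)]
\item for each $t<n$, the exchange of blocks $t$ and $t+1$, by a circuit acting only on these two blocks;
\item $\gH$ and $\gS$ on each qubit of some block, and $\CZ_{13}$ and $\CZ_{23}$ in some block;
\item a $\CNOT$ between two different blocks;
\item a $\CCZ$ on some three qubits, possibly multiplied by a $\CNOT$.
\end{enumerate}
Then there is a universal set of thirteen local circuits. Each of $\gH,\gS,\CNOT,\CCZ$, on any logical qubits, is a word of length $O(n)$ in them.
\end{prop}
\begin{proof}
Take the ten gates in ii)--iv) and the block permutations $(12)$, $\sigma=(12)(34)\cdots$ and $\sigma'=(23)(45)\cdots$. The product $\pi=\sigma\sigma'$ is an $n$-cycle with $\pi(1)=2$. Hence $\pi\circ(12)$ fixes $2$ and permutes the other blocks cyclically. Powers of these two permutations bring any two blocks to positions $2$ and $1$, so every transposition of blocks is a word of length $O(n)$.

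The gates in ii) are therefore available in every block, and the gate in iii) between every two blocks, at cost $O(n)$. Words of bounded length in these give the Clifford group on any two blocks, including the swap of any two qubits. Together with iv), this gives $\CCZ$ on any three qubits.

It remains to prove density. The operator $V=\CCZ\cdot\gH^{\otimes3}$ has $|\tr V|^2=1/2$, which is not an algebraic integer. So no power of $V$ is a scalar, and the closure of the generated group has a nonzero Lie algebra. This Lie algebra is invariant under conjugation by Pauli operators, so it is spanned by elements $iP$ with $P$ a non-identity Pauli operator. The Clifford group permutes these transitively up to sign. Hence the Lie algebra is $\mathfrak{su}(2^k)$.
\end{proof}

\subsection{The surface code}

Let $L\ge2$ and $N=2L-2$. The surface code has a qubit at each $(i,j)\in\{0,\dots,N\}^2$ with $i+j$ even. A point $s=(i,j)$ of this square with $i+j$ odd is a \emph{star} if $i$ is odd and a \emph{plaquette} if $i$ is even. Let $n_s$ be the indicator vector over $\FF$ of the qubits adjacent to $s$. The checks are $X^{n_s}$ for stars and $Z^{n_s}$ for plaquettes.

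A binary vector is \emph{flat} if it satisfies the $Z$-checks. The $L$ \emph{vertical strings} are the indicators of the sets $\{(i,j):j\text{ even}\}$ with $i$ even. The \emph{horizontal strings} are their images under $\tau(i,j)=(j,i)$. Every flat vector $a$ is a sum of stars and $q(a)$ times a vertical string, where the \emph{class} $q(a)\in\FF$ is the scalar product of $a$ with any horizontal string. The codeword $|q\rangle$ is the uniform superposition of the flat vectors of class $q$. The distance is $L$.

The \emph{mirror code} is the image of the surface code under $\tau$. If $b$ is flat for the surface code and $c$ is flat for the mirror code, then
\begin{equation}\label{eq:pairing}
b\cdot c=q(b)q(c),
\end{equation}
as one checks on stars, plaquettes and strings. Thus transversal $\CZ$ between the two codes is a logical $\CZ$.

\begin{lemma}\label{lem:rays}
Let $T$ be a set of stars and $x=\sum_{s\in T}n_s$. Then $T$ lies in every rectangle containing $\supp x$. If $x$ has weight $w<L$, then $T$ meets at most $w$ horizontal and at most $w$ vertical lines. The same holds for plaquettes.
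\end{lemma}
\begin{proof}
The sum of $x$ along either horizontal ray from $s\in T$ telescopes to $1$. This gives the first claim and the bound on horizontal lines. If a vertical line meets $T$ but not $\supp x$, then all its $L$ stars lie in $T$, contradicting that bound. For plaquettes apply $\tau$.
\end{proof}

For $0\le\kappa\le N$ define
\begin{equation}
\varphi_\kappa(i,j)=\bigl(\min(i,j+\kappa),\ \max(j,i-\kappa)\bigr).
\end{equation}
This map folds the square along the line $i-j=\kappa$. It is $1$-Lipschitz and at most two-to-one, and $|\varphi_\kappa-\varphi_{\kappa-1}|\le1$. Moreover $\varphi_N$ is the identity and $\varphi_0\circ\tau=\varphi_0$.

\begin{lemma}[cf.\ \cite{Mou}]\label{lem:fold}
In the layout $\varphi_0$, local circuits implement $\gH$ and $\gS$ on the surface code and on the mirror code.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the surface code. Applying $\gH$ to all qubits and then $\tau$ exchanges the two types of checks and exchanges logical $X$ and $Z$. This gives $\gH$.

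For $\gS$, use the diagonal circuit $|a\rangle\mapsto i^{\Theta(a)}|a\rangle$, where
\[
\Theta(a)=\sum_j(-1)^ja_{(j,j)}+2\sum_{j<l}a_{(j,l)}a_{(l,j)}\pmod4.
\]
We have $\Theta(a+b)=\Theta(a)+\Theta(b)+2\,a\cdot\tau b$. If $s$ is a star, then $a\cdot\tau n_s=0$ for flat $a$. Also $\Theta(n_s)=0$, because $\supp n_s$ lies weakly on one side of the diagonal and contains either no diagonal qubits or two consecutive ones. So $\Theta$ is constant on classes. It equals $1$ on the vertical string $i=0$.
\end{proof}

\section{Stabilizer codes in four dimensions}\label{sec:4D}

In this section we join the three-dimensional surface code to the folded one by a chain of codes which fits in a thin slab of $\ZZ^4$.

\begin{theorem}\label{thm:4D}
For every power of two $L\ge2$ there is a CSS code of bounded range and multiplicity in a box $[0,O(L)]^3\times[0,\log_2L]$, with $k=12L-6$ and $d\ge L$, which has a universal set of thirteen local circuits. Each of $\gH,\gS,\CNOT,\CCZ$ on any logical qubits is a word of length $O(L)$ in these circuits.
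\end{theorem}

\subsection{Foam codes}

Let $I=(I_1,I_2,I_3)$ be finite sets of non-negative integers, each containing $0$, with $\max I_1=L$ and $\max I_2\ge L-1$. A \emph{sheet} is the intersection of the box $\prod_i[0,\max I_i]$ with a plane $x_i=c$, $c\in I_i$. The \emph{foam} $F(I)$ is the union of the sheets, divided into unit cells. Its \emph{ends} are the sheets $x_1=0$ and $x_1=L$.

\begin{definition}
The foam code has a qubit on each edge of $F(I)$ which is not contained in an end. It has a $Z$-check on the boundary of each unit square, and an $X$-check on the edges at each vertex outside the ends.
\end{definition}

A \emph{potential} is a function $\lambda$ from the vertices to $\FF$ which is $0$ on the end $x_1=0$ and has a constant value $q(\lambda)$ on the other end. The foam is a subdivision of the $2$-skeleton of a cell decomposition of the box, so it is connected and simply connected. The ends are connected. Therefore the vectors satisfying the $Z$-checks are exactly the coboundaries $\delta\lambda$ of potentials. There is one logical qubit, with
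\[
|q\rangle\propto\sum_{q(\lambda)=q}|\delta\lambda\rangle.
\]
Logical $X$ has $L$ disjoint representatives $\delta1_{\{x_1>c\}}$. Logical $Z$ has $L$ disjoint representatives on the lines $x_2=c$, $x_3=0$. In both cases $0\le c<L$. Hence the distance is at least $L$.

\begin{example}\label{ex:foams}
If all $I_i=\{0,\dots,L\}$, we get the three-dimensional surface code. If $I=(\{0,L\},\{0,L-1\},\{0\})$, we get the surface code: the edge with midpoint $(x_1,x_2,0)$ is the qubit $(2x_1-1,2x_2)$.
\end{example}

\begin{lemma}\label{lem:cnot}
Suppose that $I_i$ and $I_i'$ are at Hausdorff distance at most $1$ for each $i$. Then local circuits implement the logical $\CNOT$ between the two foam codes in both directions, and hence their exchange.
\end{lemma}
\begin{proof}
For $c\in I_i'$ let $g_i(c)$ be a nearest point of $I_i$. For the other integers $c\in[0,\max I_i']$ let $g_i(c)=\min(c,\max I_i)$. The map $g=g_1\times g_2\times g_3$ moves vertices by at most $1$. It sends each sheet of $F(I')$ into a sheet of $F(I)$, and each end into the corresponding end.

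The endpoints of an edge $e$ of $F(I')$ are thus sent to the endpoints of a straight path of length at most $3$ in $F(I)$. Let $(fa)(e)$ be the sum of $a$ along this path. Then $f(\delta\lambda)=\delta(\lambda\circ g)$, and $\lambda\circ g$ is a potential with the same value of $q$. So $|a,a'\rangle\mapsto|a,a'+fa\rangle$ is a logical $\CNOT$. It is a product of commuting $\CNOT$ gates of bounded range and degree. The other direction is symmetric.
\end{proof}

\begin{lemma}[cf.\ \cite{KYP,VB,CT}]\label{lem:ccz}
Take three three-dimensional surface codes on $[0,L]^3$, the $i$th having its ends at $x_i=0$ and $x_i=L$. A local circuit implements $\CCZ$ on them.
\end{lemma}
\begin{proof}
Triangulate each unit cube by the six simplices $(v_0,v_1,v_2,v_3)$ whose vertices form an increasing lattice path. Let
\[
\Psi=\sum_{(v_0,\dots,v_3)}\delta\lambda_1(v_0v_1)\,\delta\lambda_2(v_1v_2)\,\delta\lambda_3(v_2v_3)=\int\delta\lambda_1\cup\delta\lambda_2\cup\delta\lambda_3.
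\]
The phase $(-1)^\Psi$ is produced by a local circuit of $\CCZ$ gates.

Suppose $q(\lambda_1)=0$. By Stokes' formula, $\Psi$ is the integral of $\lambda_1\cup\delta\lambda_2\cup\delta\lambda_3$ over the boundary of the cube. On each face one of the factors vanishes, so $\Psi=0$. The same holds for $\lambda_2$ and $\lambda_3$. By trilinearity $\Psi$ is a multiple of $q(\lambda_1)q(\lambda_2)q(\lambda_3)$. For $\lambda_i=1_{\{x_i>0\}}$ exactly one simplex contributes, so the multiple is $1$.
\end{proof}

\subsection{A chain of foams}

\begin{proof}[Proof of Theorem \ref{thm:4D}]
We define codes with one logical qubit, indexed by $1\le t\le n=4L-2$. Put $j(t)=\min(\lfloor\log_2t\rfloor,\log_2L)$.

For $t\le L$ take the foam code with
\[
I_1=I_2=I_3=\bigl\{0\le c\le L:\ c\equiv0\text{ or }c\equiv t\pmod{2^{j(t)+1}}\bigr\}.
\]
When $t$ is a power of two, this set consists of the multiples of $t$. As $t$ increases to the next power of two, every second point moves in unit steps until it merges with its neighbor. For $L<t\le2L$ take
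\[
I=(\{0,L\},\{0,L-1\},\{0,2L-t\}).
\]
In both ranges, place the qubit on the edge with midpoint $x$ at
\begin{equation}\label{eq:drift}
\bigl(2x+t(1,1,1),\ j(t)\bigr)\in\ZZ^4.
\end{equation}
By Example \ref{ex:foams}, code $1$ is the three-dimensional surface code and code $2L$ is the surface code. For $2L<t\le n$ take the surface code, with qubit $v$ at
\[
\bigl(\varphi_{n-t}(v)+(t+1,t),\ t,\ j(t)\bigr).
\]
At $t=2L$ this formula agrees with \eqref{eq:drift}.

We claim that the total multiplicity is bounded. Each code has multiplicity at most $2$, so it suffices to bound the number of codes that occupy a given site. Fix the fourth coordinate $j<\log_2L$. A sheet $x_i=c$ of code $t$ is placed at $i$th coordinate $2c+t$, which is congruent to $t$ or $3t$ modulo $2^{j+2}$. As $t$ runs over $[2^j,2^{j+1})$, each of these two residues determines $t$. So at most six codes occupy the site. Now let $j=\log_2L$. For $t>L$, every sheet is placed at one of the coordinates $t$, $2L-2+t$, $2L+t$, $4L-t$, and each of these determines $t$. This proves the claim.

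Block $t$ consists of code $t$ and its two images under cyclic permutations of the first three coordinates. We check the hypotheses of Proposition \ref{prop:criterion}. For $t<2L$, Lemma \ref{lem:cnot} gives the exchange of blocks $t$ and $t+1$, and also hypothesis iii). The circuits remain local because the translations in \eqref{eq:drift} differ by at most $1$. For $t\ge2L$ we swap corresponding qubits.

Lemma \ref{lem:fold} gives $\gH$ and $\gS$ in block $n$, and Lemma \ref{lem:ccz} gives $\CCZ$ in block $1$. The commutators of this $\CCZ$ with logical Pauli $X$ operators give the two $\CZ$ gates. Finally, $k=3n$ and every block has distance at least $L$.
\end{proof}

\begin{remark}\label{rem:log}
Forgetting the fourth coordinate gives universal CSS codes in $\ZZ^3$ with multiplicity $O(\log L)$.
\end{remark}

\section{Commuting projector codes in three dimensions}\label{sec:3D}

In this section we obtain a non-Clifford gate from blocks which are all two-dimensional. The price is that some checks are not Pauli operators.

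\begin{theorem}\label{thm:3D}
For every $L\ge2$ there is a commuting projector code of bounded range and multiplicity in a cube of side $O(L)$ in $\ZZ^3$, with $k=18L-9$ and $d\ge L/6$, which has a universal set of thirteen local circuits. Each of $\gH,\gS,\CNOT,\CCZ$ on any logical qubits is a word of length $O(L)$ in these circuits.
\end{theorem}

\subsection{Twisted blocks}

A block has three layers: two surface codes and one mirror code. We write basis vectors as $\omega=(a,b,c)$, and call $\omega$ flat if each component is flat for its layer. For flat $a$ and $(i,j)\in\ZZ\times\{0,\dots,N\}$ put
\[
\lambda_a(i,j)=\sum_{\substack{0\le i'\le N,\ i'<i\\ i'\text{ even}}}a_{(i',\,2\lfloor j/2\rfloor)}.
\]
This function is linear in $a$ and has the following properties.
\begin{enumerate}[i)]
\item It equals $0$ for $i\le0$ and $q(a)$ for $i>N$.
\item Its difference across a unit step is either $0$ or one fixed entry of $a$ within distance $1$ of that step. For horizontal steps this is the definition. For vertical steps it follows by adding the plaquette checks to the left of the step.
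\item If $s$ is a star, then $\lambda_{n_s}$ is supported within distance $1$ of $s$.
\end{enumerate}
For an integer $-N\le u\le N+1$ and flat $\omega$ define
\begin{equation}
\Phi_u(\omega)=\sum_v\lambda_a\bigl(v+(u,0)\bigr)\,b_vc_v.
\end{equation}
By i) and \eqref{eq:pairing},
\begin{equation}\label{eq:ends}
\Phi_{-N}=0,\qquad\Phi_{N+1}=q(a)q(b)q(c).
\end{equation}

\begin{definition}
The twisted block $\mathcal T_u$ has codewords
\[
|q_1q_2q_3\rangle\propto\sum_\omega(-1)^{\Phi_u(\omega)}|\omega\rangle,
\]
where $\omega$ runs over flat vectors of class $(q_1,q_2,q_3)$. Qubit $v$ of the first layer is placed at $v$. Qubit $v$ of each other layer is placed at $v+(u,0)$.
\end{definition}

\begin{lemma}\label{lem:twisted}
$\mathcal T_u$ is a commuting projector code of bounded range, and its distance is at least $L/6$.
\end{lemma}
\begin{proof}
Let $s$ label an $X$-check of one of the layers. We first show that for flat $\omega$
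\begin{equation}\label{eq:Delta}
\Phi_u(\omega+n_s)+\Phi_u(\omega)=\Delta_s(\omega),
\end{equation}
where $\Delta_s$ is a bilinear form in the other two layers, involving only qubits within distance $2$ of $s$ in the layout. For the first layer this is iii). For the second layer, flatness of $c$ gives $\sum_{v\sim s}c_v=0$, so the left side equals
\[
\sum_{v\sim s}\bigl[\lambda_a(v+(u,0))+\lambda_a(s+(u,0))\bigr]c_v,
\]
and ii) applies. The third layer is treated in the same way, with $b$ in place of $c$. We use these local formulas to define $\Delta_s$ for all $\omega$.

\emph{Checks.} The operator $A_s=X^{n_s}(-1)^{\Delta_s}$ is a self-adjoint unitary which commutes with all $Z$-checks. On the span of flat vectors it equals $(-1)^{\Phi_u}X^{n_s}(-1)^{\Phi_u}$. So the code space is the joint $+1$ eigenspace of the $Z$-checks and the $A_s$.

The group commutator of $A_s$ and $A_{s'}$ is trivial unless $s,s'$ belong to different layers and are within distance $3$. In that case it is a product of $Z$ operators in the remaining layer, within distance $5$ of $s$. It is trivial on flat vectors, so it is a product of $Z$-checks. By Lemma \ref{lem:rays} these checks are within distance $5$ of $s$. Let $\Pi_s$ project onto the vectors satisfying all $Z$-checks within that distance. Then the operators $\Pi_s(1+A_s)/2$ are commuting projectors. Together with the projectors of the $Z$-checks they define the code.

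\emph{Distance.} Let $X^xZ^z$ have weight $w<L/6$. Its matrix elements between codewords vanish unless $x$ is flat. A flat vector of weight less than $L$ has class zero. So we may assume $x=\sum_{s\in T}n_s$, and then the matrix is diagonal. Its entry at $q$ is the mean of
\begin{equation}\label{eq:phase}
(-1)^{z\cdot\omega+\Phi_u(\omega+x)+\Phi_u(\omega)}
\end{equation}
over flat $\omega$ of class $q$.

Adding the $n_s$ one at a time and using \eqref{eq:Delta}, we see that \eqref{eq:phase} depends only on qubits in $\supp z$ or within distance $2$ of $T$. By Lemma \ref{lem:rays}, these qubits lie on at most $6w<L$ horizontal lines and at most $6w$ vertical lines. Hence each layer has a flat string of class $1$ which avoids them. Adding that string to $\omega$ changes the class of the layer and does not change \eqref{eq:phase}. Therefore all diagonal entries are equal.
\end{proof}

\subsection{A stack of blocks}

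\begin{proof}[Proof of Theorem \ref{thm:3D}]
For $0\le\kappa\le N$ let $\mathcal F_\kappa$ be the untwisted block with qubit $v$ of the first layer at $\varphi_\kappa(v)$, and qubit $v$ of the other layers at $\varphi_\kappa(v)-(\kappa,0)$. By \eqref{eq:ends}, $\mathcal F_N=\mathcal T_{-N}$. Place the $3N+3=6L-3$ blocks
\[
\mathcal F_0,\dots,\mathcal F_{N-1},\ \mathcal T_{-N},\dots,\mathcal T_{N+1},\ \mathcal T_{N+1}
\]
in consecutive horizontal planes. The claims about $k$, range and distance follow from Lemma \ref{lem:twisted}. We check the hypotheses of Proposition \ref{prop:criterion}.

Neighboring blocks with the same codewords are exchanged by swapping corresponding qubits. By ii), the phase $(-1)^{\Phi_{u+1}+\Phi_u}$ is produced by a local circuit of $\CCZ$ gates. This circuit interchanges the codewords of $\mathcal T_u$ and $\mathcal T_{u+1}$. Applying it to both blocks and then swapping corresponding qubits exchanges them.

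In $\mathcal F_0$ the three layers have the same folded layout. Lemma \ref{lem:fold} and \eqref{eq:pairing} give $\gH$, $\gS$, $\CZ_{13}$ and $\CZ_{23}$ there. There is a transversal $\CNOT$ between the first layers of $\mathcal F_0$ and $\mathcal F_1$.

Finally, apply a transversal $\CNOT$ between the first layers of the two copies of $\mathcal T_{N+1}$. By \eqref{eq:ends}, their codewords are the untwisted ones multiplied by $(-1)^{q_1q_2q_3}$. If $q'$ denotes the logical control qubit, the logical action is therefore
\[
|q'\rangle|q_1q_2q_3\rangle\mapsto(-1)^{q'q_2q_3}|q'\rangle|q_1+q',q_2,q_3\rangle.
\]
This is a $\CCZ$ multiplied by a $\CNOT$.
\end{proof}

\section{Localized logical operators}\label{sec:localized}

In this section we derive two consequences of universality for an arbitrary stabilizer code in $\ZZ^D$, and use them to bound $k$. We assume that the range of the code and the spread of all gates are at most $1$. Range and spread $r$ reduce to this case under $x\mapsto\lfloor x/r\rfloor$, which increases the multiplicity by a factor of at most $r^D$.

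\subsection{Invariant subspaces}

Pauli operators modulo phases form a vector space over $\FF$, which we write additively. Let $\cZ(A)$ be the space of those supported in $A$ which commute with all stabilizer generators. Let $\cL(A)\subseteq\FF^{2k}$ be its image in the space of logical Pauli operators. The set $A$ is \emph{correctable} if $\cL(A)=0$. We use two standard facts \cite{BT,BPT}.
\begin{enumerate}[i)]
\item (Cleaning.) $A$ is correctable if and only if $\cL(\ZZ^D\setminus A)=\FF^{2k}$.
\item (Union.) A union of correctable sets at mutual distances greater than $1$ is correctable.
\end{enumerate}

For a subspace $\cM\subseteq\FF^{2k}$ let $\fA(\cM)$ be the complex span of the corresponding logical Pauli operators. If $O$ is supported in $A$, expanding it in Pauli operators shows that $E^*OE\in\fA(\cL(A))$. Hence every gate $U$ satisfies
\begin{equation}\label{eq:growth}
\bar U\,\fA(\cL(A))\,\bar U^*\subseteq\fA(\cL(A^1)).
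\end{equation}

\begin{lemma}\label{lem:invariant}
Suppose the gates are universal and $\bar U\fA(\cM)\bar U^*\subseteq\fA(\cM)$ for every gate $U$. Then $\cM=0$ or $\cM=\FF^{2k}$.
\end{lemma}
\begin{proof}
The traceless part of $\fA(\cM)$ is invariant under $PU(2^k)$, which acts irreducibly on traceless matrices.
\end{proof}

The next lemma is the argument used in \cite{BK} for two-dimensional codes.

\begin{lemma}\label{lem:three}
Let $A_1,A_2,A_3$ be correctable. Suppose that the $2$-neighborhood of every site outside $A_3$ is contained in $A_1$ or in $A_2$. Then every gate acts as a Clifford operator. In particular, the gates are not universal.
\end{lemma}
\begin{proof}
Represent two logical Pauli operators by $P$ and $Q$, supported outside $A_1$ and $A_2$ respectively. For a gate $U$, the operator $UPU^*$ is a product of commuting unitaries, each supported within distance $1$ of a site of $\supp P$. In its group commutator with $Q$, the factors which do not meet $\supp Q$ cancel. Since $Q$ is a tensor product, the commutator is supported on sites within distance $2$ of both $\supp P$ and $\supp Q$.

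Such sites lie in $A_3$, so the commutator acts on the code as a scalar. Thus $\bar U\bar P\bar U^*$ commutes with every Pauli operator up to a phase, and is itself a multiple of a Pauli operator.
\end{proof}

\subsection{The number of logical qubits}

\begin{prop}\label{prop:k}
Let a stabilizer code in $\ZZ^D$ have multiplicity $\mu$ and range $r$. If its gates of spread at most $r$ are universal, then $d\le\mu(C_Dkr)^D$, where $C_D$ depends only on $D$.
\end{prop}
\begin{proof}
Take $r=1$. Put $\theta=2k+2$ and $w=2D\theta+1$. For $0\le i\le D$ let $Y_i$ be the set of sites with no coordinate in $[iw,(i+1)w)$ modulo $(D+1)w$. These sets cover $\ZZ^D$. Each $Y_i^{D\theta}$ is a union of cubes of side at most $(D+1)w$ at mutual distances at least $2$. It suffices to show that one of these cubes is not correctable. Suppose they all are, so that every $Y_i^{D\theta}$ is correctable.

Let $B_i=(Y_0\cup\dots\cup Y_i)^{(D-i)\theta}$. Then $B_0$ is correctable and $B_D$ is not. Let $B_i$ be the first that is not. The $2k+1$ nested spaces $\cL(B_i^j)$, $0\le j\le2k$, are nonzero, so two consecutive ones coincide. By \eqref{eq:growth} and Lemma \ref{lem:invariant}, they equal $\FF^{2k}$. Hence the complement $A_3$ of $B_i^{2k}$ is correctable. Lemma \ref{lem:three}, with $A_1=B_{i-1}$ and $A_2=Y_i^{D\theta}$, now gives a contradiction.
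\end{proof}

\section{Stabilizer codes in three dimensions}\label{sec:nogo}

In this section we show that the dimension in Theorem \ref{thm:4D} is the smallest possible.

\begin{theorem}\label{thm:nogo}
For all $\mu$ and $r$ there is $d_0$ with the following property. If a stabilizer code in $\ZZ^3$ has multiplicity at most $\mu$, range at most $r$ and distance at least $d_0$, then its gates of spread at most $r$ are not universal.
\end{theorem}

We again take $r=1$. We will consider logical operators which are supported on a network of strings and can be rerouted through many different thin tunnels. A gate enlarges both the junctions of the network and the tunnels. We show that their sizes can be chosen so that this enlargement admits no new logical operators. Lemmas \ref{lem:invariant} and \ref{lem:three} then finish the proof.

\subsection{Mobile operators}

The sizes of the tunnels come from a statement about classical codes. Let $\Omega=\{-m,\dots,m\}^2$, and let $\partial\Omega$ be its outermost layer of $8m$ sites.

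\begin{definition}
A linear subspace $\cC\subseteq(\FF^\beta)^\Omega$ is locally defined if it contains every pattern which vanishes on $\partial\Omega$ and agrees, on each unit square of $\Omega$, with some element of $\cC$. For $P\subseteq\Omega$, let $W_s(\cC,P)$ be the space of linear functionals on $\cC$ which, for every $p\in P$, depend only on the sites within distance $s$ of $p$.
\end{definition}

The following is proved in Appendix \ref{app:planar}.

\begin{prop}\label{prop:planar}
For all $\beta\ge1$ and $0<\epsilon\le1$ there are $s_1$ and $m_0$ such that the following holds. If $m\ge m_0$, $\cC$ is locally defined and $|P|\ge\epsilon|\Omega|$, then $\dim W_s(\cC,P)\le s/2$ for some integer $s\in[40,s_1]$.
\end{prop}

\subsubsection*{Constants and geometry}

Let $\nu$ be the number of subspaces of $\FF^{4\mu\cdot31^2}$. Take $s_1$ and $m_0$ from Proposition \ref{prop:planar} with $\beta=4\mu$ and $\epsilon=1/(4\nu)$. Fix an even $m\ge\max(m_0,2s_1+2)$. Then fix a multiple $R$ of $8$ such that
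\begin{equation}\label{eq:R}
R\ge100m,\qquad R/8>12\mu|\Omega|\,(1+6|\Omega|)\,(s_1+1)^6.
\end{equation}
These constants depend only on $\mu$. We put $d_0=\mu(2R+1)^3+1$, so that all sets of diameter at most $2R$ are correctable.

Consider the cubic grid with vertices $v\in R\ZZ^3$. Near an edge $e=vv'$ we use coordinates $(y,z)\in\ZZ^2\times\ZZ$ in which $v=(0,0)$ and $v'=(0,R)$. Given integers $\rho=(\rho_v)$ with $0\le\rho_v\le R/8$, define \emph{cavities}, \emph{prisms} and \emph{gaps} by
\begin{align*}
C_v(\rho)&=\{x:|x-v|\le R/4+\rho_v\},\\
M_e&=\Omega\times[R/4,3R/4],\\
G_e(\rho)&=M_e\setminus\bigl(C_v(\rho)\cup C_{v'}(\rho)\bigr).
\end{align*}
Put
\[
B_e(\rho)=C_v(\rho)\cup M_e\cup C_{v'}(\rho),\qquad B(\rho)=\bigcup_eB_e(\rho).
\]
The set $B_e(\rho)$ is correctable, so $\cZ(B_e(\rho))$ consists of stabilizers. It does not meet the gap of any other edge. The \emph{tunnel} at $p$ of radius $s$ is
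\[
T_e(p,s)=\{(y,z)\in M_e:|y-p|\le s\}.
\]
In Lemma \ref{lem:base} we will choose, for each edge, a set $P_e\subseteq\{-m/2,\dots,m/2\}^2$ of tunnel positions.

\begin{definition}
Let $F_e(\rho,s)$ be the space of $K\in\cZ(B(\rho))$ with the following property: for every $p\in P_e$ there is $J_{e,p}\in\cZ(B_e(\rho))$ such that the restriction of $K+J_{e,p}$ to $G_e(\rho)$ is supported in $T_e(p,s)$. For a family of radii $\mathbf s=(s_e)$, the elements of $\bigcap_eF_e(\rho,s_e)$ are called $(\rho,\mathbf s)$-mobile. The space of their logical classes is denoted $\cM(\rho,\mathbf s)$.
\end{definition}

The space $\cM(\rho,\mathbf s)$ increases with each of its parameters. We write $\rho+1$ and $\mathbf s+1$ for the families with all entries increased by one.

\subsubsection*{Thin networks are mobile}

Let $\chi_e(x)=\max\bigl(0,1-\dist(x,\{0\}\times[R/4,3R/4])/(4m)\bigr)$. Given transverse vectors $p_e$ with $|p_e|\le m/2$, put $h(x)=x+\sum_e\chi_e(x)p_e$. The functions $\chi_e$ have disjoint supports, so $h-\mathrm{id}$ is $\frac18$-Lipschitz. Thus $h$ is a bijection of $\RR^3$ which changes distances by factors between $7/8$ and $9/8$.

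The curve $h(e)$ depends only on $p_e$, and we denote it $\gamma_e(p_e)$. Let $\Gamma$ be the set of sites within distance $15$ of $\bigcup_e\gamma_e(p_e)$.

\begin{lemma}\label{lem:base}
One can choose sets $P_e$ with $|P_e|\ge\epsilon|\Omega|$, and points $p_e\in P_e$, so that $\cL(\Gamma)\subseteq\cM(\rho,\mathbf s)$ for all $\rho$ and all $\mathbf s$ with entries at least $17$.
\end{lemma}
\begin{proof}
Let $X_e(p)$ be the set of sites within distance $15$ of $\gamma_e(p)$ in the slab $R/8\le z\le7R/8$. Its two end layers are $31\times31$ squares which do not depend on $p$. Consider the Pauli operators supported in $X_e(p)$ which commute with all generators contained in the slab. Their restrictions to the end layers form a subspace $D_e(p)$ of a fixed space of dimension at most $4\mu\cdot31^2$. So $D_e(p)$ is constant on some set $P_e$ of at least $(m+1)^2/\nu\ge\epsilon|\Omega|$ positions. Choose any $p_e\in P_e$.

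Let $K\in\cZ(\Gamma)$ and $p\in P_e$. The restriction $K'$ of $K$ to $X_e(p_e)$ commutes with the generators in the slab. Hence there is an operator $K''$ on $X_e(p)$ which also commutes with them and has the same end layers. The sum $J_{e,p}=K'+K''$ vanishes on the end layers, so it commutes with all generators. It is supported in $B_e(0)$. In the gap, $K+J_{e,p}$ equals $K''$, which is supported in $T_e(p,17)$ there. Since $\Gamma\subseteq B(0)$, the operator $K$ is mobile.
\end{proof}

We fix these choices from now on.

\subsection{The action of gates}

\begin{lemma}\label{lem:gate}
Suppose $\rho_v<R/8$ and $s_e<s_1$ for all $v$ and $e$. Then every gate $U$ satisfies
\[
\bar U\,\fA(\cM(\rho,\mathbf s))\,\bar U^*\subseteq\fA(\cM(\rho+1,\mathbf s+1)).
\]
\end{lemma}
\begin{proof}
For a set $A$, let $\Pi_A$ project onto the joint $+1$ eigenspace of all stabilizers supported in $A$. It is proportional to the partial trace of $EE^*$ over the complement of $A$. Therefore, if $V$ is supported in $A$ and $VE=E$, then $V\Pi_A=\Pi_A$.

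Let $\Pi=\prod_e\Pi_{B_e(\rho+1)}$. This is the projector of the stabilizer subgroup $\mathcal G=\sum_e\cZ(B_e(\rho+1))$. For Pauli operators $Q$, the operators $Q\Pi$ are proportional within a coset of $\mathcal G$. For different cosets they are orthogonal in the trace inner product.

Let $K$ be $(\rho,\mathbf s)$-mobile. Adding the stabilizers $J_{e,p_e}$, we may assume that $K$ is supported in the cavities and the tunnels $T_e(p_e,s_e)$. Each detour $J_{e,p}$ of this new $K$ is then supported in two cavities and two tunnels. The $1$-neighborhood of its support lies in $B_e(\rho+1)$. Choose the phase of $J_{e,p}$ so that it fixes the code. Then $UJ_{e,p}U^*\Pi=\Pi$, and so
\begin{equation}\label{eq:two}
UKU^*\,\Pi=U(KJ_{e,p})U^*\,\Pi.
\end{equation}

Expand $UKU^*$ in Pauli operators and collect the left side of \eqref{eq:two} by cosets. This gives $\sum_Qc_QQ\Pi$, where all $c_Q\ne0$ and the $Q$ are supported in $B(\rho+1)$ and lie in distinct cosets. Each of these cosets must also occur on the right side. It therefore contains an element whose restriction to $G_e(\rho+1)$ is supported in $T_e(p,s_e+1)$. Among the summands of $\mathcal G$, only $\cZ(B_e(\rho+1))$ affects this gap.

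This holds for all $e$ and $p$. Hence every $Q$ in the sum which commutes with the stabilizers is $(\rho+1,\mathbf s+1)$-mobile. The other $Q$ have $E^*QE=0$. The lemma follows because $\bar U\bar K\bar U^*=\sum_Qc_QE^*QE$.
\end{proof}

\subsection{Stable cavities and tunnels}

\begin{lemma}\label{lem:cavities}
There is $\rho$ with all $\rho_v<R/8$ such that $\cM(\rho+1,\mathbf s)=\cM(\rho,\mathbf s)$ for all $\mathbf s$ with entries in $[0,s_1]$.
\end{lemma}
\begin{proof}
Let $N_v$ be the closed cube of radius $R/2$ about $v$. Every generator is contained in one of these cubes. Fix $v$, a value $t$ of $\rho_v$, and radii $\mathbf s$ on the six edges at $v$. Consider the tuples $(K,(J_{e,p})_{e\ni v,\,p\in P_e})$ of Pauli operators on $N_v$ which commute with all generators contained in $N_v$ and satisfy the following conditions outside the cavity:
\begin{enumerate}[i)]
\item $K$ is supported in the prisms, and $J_{e,p}$ is supported in $M_e$;
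\item the restriction of $K+J_{e,p}$ to $M_e$ is supported in $T_e(p,s_e)$.
\end{enumerate}
Let $Z_v(t,\mathbf s)$ be the space of restrictions of these tuples to the boundary of $N_v$. It increases with $t$. The restrictions live on six copies of $\Omega$, so its dimension is at most $12\mu|\Omega|(1+6|\Omega|)$. Sum the dimensions over the $(s_1+1)^6$ choices of radii. By \eqref{eq:R}, there is $\rho_v<R/8$ such that $Z_v(\rho_v+1,\mathbf s)=Z_v(\rho_v,\mathbf s)$ for all of them.

Now take a $(\rho+1,\mathbf s)$-mobile operator $K$ together with its detours $J_{e,p}$. In each $N_v$, replace their restriction by a tuple for $\rho_v$ with the same boundary values. The new tuples agree on the overlaps. They glue to operators $K'$ and $J'_{e,p}$ which commute with all generators, and these show that $K'$ is $(\rho,\mathbf s)$-mobile.

The sum $K+K'$ vanishes on the boundaries of all the cubes $N_v$. It is therefore a stabilizer, by the union property. So $K$ and $K'$ have the same logical class.
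\end{proof}

The same counting does not work for tunnels, since the number of operators which can pass through a tunnel grows with its radius. This is where mobility and Proposition \ref{prop:planar} are needed.

\begin{lemma}\label{lem:tunnels}
For every $\rho$ there is $\mathbf s$ with entries in $[17,s_1)$ such that $\cM(\rho,\mathbf s+1)=\cM(\rho,\mathbf s)$.
\end{lemma}
\begin{proof}
Fix $e$, and let $\Sigma$ be the union of the two end layers of the gap $G_e(\rho)$. Let $\cC$ be the space of Pauli operators on $\Sigma$ which commute with $\cZ(B_e(\rho))$. Superimposing the two layers, we regard $\cC$ as a subspace of $(\FF^{4\mu})^\Omega$.

We claim that $\cC$ is locally defined. Suppose $x$ vanishes over $\partial\Omega$ and agrees with an element of $\cC$ over each unit square. A generator which meets $\supp x$ lies in $M_e$, over one unit square. It commutes with $\cC$, and hence with $x$. So $x$ commutes with all stabilizers, and $x\in\cC$.

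Each $K\in\cZ(B(\rho))$ defines a functional $\phi(K)$ on $\cC$ by commutation. Adding an element of $\cZ(B_e(\rho))$ to $K$ does not change $\phi(K)$. Hence
\[
\phi(F_e(\rho,s))\subseteq W_s(\cC,P_e).
\]
Suppose $\phi(K)=0$. By duality, $K$ agrees on $\Sigma$ with some $J\in\cZ(B_e(\rho))$. Then the part $J'$ of $K+J$ in the gap commutes with all generators, so $J'\in\cZ(B_e(\rho))$. Since $K+J+J'$ vanishes on the gap, $K\in F_e(\rho,0)$. It follows that
\[
\dim F_e(\rho,s)-\dim F_e(\rho,0)\le\dim W_s(\cC,P_e).
\]
By Proposition \ref{prop:planar}, the right side is at most $s/2$ for some $s\in[40,s_1]$. As $s-17>s/2$, there is $s_e\in[17,s)$ with $F_e(\rho,s_e+1)=F_e(\rho,s_e)$. We make this choice for every edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose the gates are universal. Choose $\rho$ by Lemma \ref{lem:cavities}, and then $\mathbf s$ by Lemma \ref{lem:tunnels}. Put $\cM=\cM(\rho,\mathbf s)$. Then
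\[
\cM(\rho+1,\mathbf s+1)=\cM(\rho,\mathbf s+1)=\cM.
\]
By Lemmas \ref{lem:gate} and \ref{lem:invariant}, $\cM$ is $\FF^{2k}$ or $0$. We show that each case contradicts Lemma \ref{lem:three}.

If $\cM=\FF^{2k}$, then the complement $A_3$ of $B(\rho)$ is correctable. Let $A_1$ and $A_2$ be the $2$-neighborhoods of the union of the cavities and of the union of the prisms. They are correctable by the union property, and Lemma \ref{lem:three} applies.

If $\cM=0$, then $A_3=\Gamma$ is correctable by Lemma \ref{lem:base}. For $x\in\RR^3$, let $t_1(x)\le t_2(x)\le t_3(x)$ be the distances from its coordinates to $R\ZZ$. Put
\[
A_1=\ZZ^3\cap h(\{t_1>1\}),\qquad A_2=\ZZ^3\cap h(\{t_1<8,\ t_2>10\}).
\]
The set $A_1$ has one piece for each cube of the grid, and $A_2$ has one for each face. In each set the pieces have diameter at most $2R$ and mutual distances greater than $1$. So both sets are correctable.

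The function $t_2$ is the distance to the edges of the grid. Hence a site $h(x)\notin\Gamma$ has $t_2(x)>13$. Its $2$-neighborhood lies in the image of the $3$-neighborhood of $x$. It is therefore contained in $A_1$ if $t_1(x)>4$, and in $A_2$ otherwise. Lemma \ref{lem:three} applies again.
\end{proof}

\begin{remark}
A three-torus can be folded onto a cube with multiplicity $8$, so the theorem also covers periodic boundary conditions. In particular it applies to Haah's cubic code. By Remark \ref{rem:log}, for a sufficiently large fixed $r$ the threshold $d_0$ must grow at least exponentially with $\mu$.
\end{remark}

\appendix

\section{Linear codes in the plane}\label{app:planar}

In this appendix we prove Proposition \ref{prop:planar}. We show that the functionals in $W_s$ lower the rank per unit length of $\cC$ along line segments, as their length passes the scale $s$. This rank is bounded, so it cannot drop at every scale.

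Extend all patterns by zero to $\ZZ^2$, and let $H(A)$ be the dimension of the restriction of $\cC$ to $A$. Put
\[
f(n)=\frac1{n|\Omega|}\sum_\sigma H(\sigma),
\]
where $\sigma$ runs over all horizontal and vertical lattice segments of length $n$. Each site lies on $2(n+1)$ such segments, so $0\le f(n)\le4\beta$.

\begin{lemma}\label{lem:drop}
Let $\cC$ be locally defined and $|P|\ge\epsilon|\Omega|$. Let $n=4s$ and $w=\dim W_s(\cC,P)$. For every integer $a\ge2$ with $an\le2m$,
\begin{equation}\label{eq:drop}
\Bigl(\epsilon-\frac4a-\frac{n^2}{|\Omega|}\Bigr)\frac wn\le f(n)-f(an)+\frac{4\beta}a+\frac{8m\beta n}{|\Omega|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cC_0$ be the common kernel of $W_s(\cC,P)$, and let $H_0$ be its rank function. It has codimension $w$ in $\cC$, so $0\le H-H_0\le w$. Moreover $H(A)-H_0(A)=w$ if $A$ contains the ball of radius $s$ about a point of $P$.

Tile the plane by closed \emph{blocks} of side $an$, and divide each into closed \emph{cells} of side $n$. Neighboring cells share a \emph{side}. Each block is crossed by $2(a-1)$ interior grid segments of length $an$, which we call \emph{long}.

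Let $\cC'$ be the space of patterns which agree on each cell with some element of $\cC$. Matching two cells along a side $\sigma$ imposes at most $H(\sigma)$ linear conditions. The elements of $\cC'$ which vanish on $\partial\Omega$ belong to $\cC$. Therefore
\begin{equation}\label{eq:lower}
\sum_{\text{cells}}H-\sum_{\text{sides}}H\le\dim\cC'\le\dim\cC_0+w+8m\beta.
\end{equation}

Next we use $H_0(A\cup B)\le H_0(A)+H_0(B)-H_0(A\cap B)$. Assemble each row of a block from its cells, and then the block from its rows. This subtracts the ranks of the interior vertical sides and of the horizontal long segments. The rank of a vertical long segment is at most the sum of the ranks of its sides. Hence
\begin{equation}\label{eq:upper}
\dim\cC_0\le\sum_{\text{blocks}}H_0\le\sum_{\text{cells}}H_0-\sum_{\text{long}}H_0.
\end{equation}
Combining \eqref{eq:lower} and \eqref{eq:upper} gives
\begin{equation}\label{eq:combined}
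\sum_{\text{cells}}(H-H_0)\le\sum_{\text{sides}}H-\sum_{\text{long}}H_0+w+8m\beta.
\end{equation}

Average \eqref{eq:combined} over the $(an)^2$ translates of the tiling. A given square of side $n$ is a cell with probability $n^{-2}$. A given segment of length $n$ is a side with probability $n^{-2}$. A given segment of length $an$ is long with probability $(a-1)/(an)^2$.

Each ball of radius $s$ lies in $(2s+1)^2$ squares of side $n$, and each such square contains $(2s+1)^2$ balls. So at least $|P|$ squares have $H-H_0=w$. At most $4|\Omega|$ segments of length $an$ meet $\Omega$, and on these we use $H_0\ge H-w$. We obtain
\[
\frac{\epsilon|\Omega|w}{n^2}\le\frac{|\Omega|}n\Bigl(f(n)-\bigl(1-\tfrac1a\bigr)f(an)\Bigr)+\frac{4|\Omega|w}{an^2}+w+8m\beta.
\]
Multiplying by $n/|\Omega|$ and using $f(an)\le4\beta$ gives \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
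Fix an integer $a\ge144\beta/\epsilon$. Put $n_j=160a^j$ and $s_1=40a^a$. Since $0\le f\le4\beta$, some $j\in[0,a)$ satisfies $f(n_j)-f(n_{j+1})\le4\beta/a$.

Choose $m_0$ so that for all $m\ge m_0$
\[
n_a\le2m,\qquad\frac{n_a^2}{|\Omega|}\le\frac\epsilon4,\qquad\frac{8mn_a}{|\Omega|}\le\frac1a.
\]
Apply Lemma \ref{lem:drop} with $s=n_j/4\in[40,s_1]$. The factor in parentheses in \eqref{eq:drop} is at least $\epsilon/2$, and the right side is at most $9\beta/a$. Thus $w\le72\beta s/(\epsilon a)\le s/2$.
\end{proof}

\end{document}
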